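\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Ints}{\mathbb Z}
\newcommand{\Rats}{\mathbb Q}
\newcommand{\Field}{\mathbb F}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\minN}{\hbox{\rm min-{\sc n}}}
\newcommand{\Normal}{\trianglelefteq}

\title[Groups whose infinite normal subgroups are transitive]
{Permutation groups whose infinite normal subgroups are
transitive: a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neumann, Praeger and Smith described the infinite permutation
groups whose infinite normal subgroups are all transitive and
whose stabilisers have the minimal condition on normal subgroups.
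Such a group either is finite-by-quasiprimitive, the quotient
having one or two minimal normal subgroups, or is a split
extension of a divisible abelian $p$-group of finite rank by a
finite irreducible $p$-adic linear group.
This note gives a short elementary proof of the whole description.
It starts from the fact that a minimal infinite normal subgroup
lies in every subgroup of finite index, and it needs neither the
theory of finite-dimensional algebras, nor Pontryagin duality,
nor Fitting's Theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

In \cite{Smith} Smith extended the O'Nan--Scott Theorem to
infinite primitive groups with finite stabilisers.
Neumann, Praeger and Smith \cite{NPS} then weakened both
hypotheses and obtained a structure theorem in three parts.
These are restated below as Theorems~\ref{thm:maxfin},
\ref{thm:finitestabs} and~\ref{thm:divisible}, and the purpose of
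this note is to prove all three more simply.
No result of \cite{NPS} or \cite{Smith} is assumed.

\bigskip
{\sc Notation, assumptions and terminology}.
\begin{itemize}
\item
$G$ is an infinite subgroup of $\Sym(\Omega)$, and every infinite
normal subgroup of $G$ is transitive on the infinite set $\Omega$.
\item
The stabiliser $H := G_\alpha$ of a point $\alpha$ satisfies
\minN: every non-empty set of normal subgroups of $H$ has a
minimal member.
\item
$K$ is the union of the finite normal subgroups of $G$.
These are closed under products, so $K \Normal G$.
Either $K$ is the unique maximal finite normal subgroup, or $K$ is
infinite and $G$ has finite normal subgroups of unbounded order.
\item
As in \cite{NPS}, $G$ is called {\it normally infinite\/} if
$K = \{1\}$.
Since a normal subgroup of $G$ is transitive exactly when it is
infinite, this is the same as saying that $G$ is quasiprimitive.
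\item
Groups act on the right, and $H$ acts on normal subgroups of $G$
by conjugation.
\end{itemize}

Four examples from \cite{NPS} illustrate the cases that arise:
$\ASL(2,F)$ acting on $F^2$, where $F$ is an infinite field;
an infinite simple group $T$ acting regularly;
$T \times T$ acting on $T$ by multiplication on both sides;
and a Pr\"ufer group $C_{p^\infty}$ acting regularly.

Recall that {\it the centraliser of a transitive group is
semi-regular}, because the transitive group preserves the
fixed-point set of any permutation that centralises~it.
The proofs of all three theorems start from the following.

\begin{obs}\label{obs:M}
The group $G$ has a minimal infinite normal subgroup $M$.
Moreover,
\begin{itemize}
\item[(a)] $M$ is the only infinite $H$-invariant normal subgroup
of $M$;
\item[(b)] $M$ lies in every subgroup of finite index in $G$;
\item[(c)] $C := C_G(M)$ is semi-regular and contains $K$.
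\end{itemize}
\end{obs}

\begin{proof}
Choose an infinite normal subgroup $M$ with $M \cap H$ minimal.
If $N \leq M$ is infinite and normal in $G$, then $N$ is
transitive and $N \cap H = M \cap H$, so $M = (M \cap H)N = N$.
This proves minimality, and (a) follows because $G = HM$.
A subgroup of finite index in $G$ contains some $D \Normal G$ of
finite index; then $M \cap D$ is infinite, so it equals $M$.
This is (b).
Finally, $C$ is semi-regular because $M$ is transitive, and the
centraliser of any finite normal subgroup has finite index in $G$,
so contains $M$ by~(b).
\end{proof}

The subgroups $M$ and $C$ are fixed from now on.
Here are the theorems of Neumann, Praeger and Smith, beginning
with the case where $K$ is finite.

\begin{thm}\label{thm:maxfin}
If $K$ is finite then it is semi-regular, and $G/K$ acts on the
set $\bar\Omega$ of $K$-orbits faithfully, as a normally infinite
group with stabiliser $HK/K \cong H$.

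If $G$ is normally infinite then it is of one of three types.
\begin{itemize}
\item
{\rm Affine:} $M$ is the only minimal normal subgroup of $G$, and
it is abelian and regular.
\item
{\rm Monolithic:} $M$ is the only minimal normal subgroup of $G$,
it is non-abelian, and $C_G(M) = \{1\}$.
\item
{\rm Bilithic:} $G$ has exactly two minimal normal subgroups
$M_1$, $M_2$.
Both are regular and they generate $M_1 \times M_2$.
The group $M_0 := H \cap (M_1 \times M_2)$ is a minimal normal
subgroup of $H$, and both projections $M_0 \to M_i$ are
isomorphisms, so that $M_0$ is a diagonal subgroup.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:finitestabs}
If $G$ is normally infinite and $H$ is finite, then $G$ is
monolithic and $M = T_1 \times \cdots \times T_q$, where $q$ is
finite and the $T_i$ are isomorphic infinite simple groups.
\end{thm}

\begin{thm}\label{thm:divisible}
If $G$ has finite normal subgroups of unbounded order, then $M$ is
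its only minimal infinite normal subgroup.
It is regular, and it is a divisible abelian $p$-group of finite
rank for some prime $p$.
The stabiliser $H$ is finite, and its action on $M$ is faithful
and $p$-adic irreducible {\rm(}as defined in \S\ref{s:4}{\rm)}.
\end{thm}

{\sc Remark 1}.\quad
The simplifications come in three places.
\begin{itemize}
\item
For Theorem~\ref{thm:divisible}, the proof in \cite{NPS}
establishes finite rank first, by means of the Jacobson radical of
$\Field_pH$ and an induction along the Loewy series, and then
deduces divisibility.
Here the order is reversed.
Divisibility comes straight from Observation~\ref{obs:M}(b), after
which finite rank takes one sentence and no module theory.
\item
Irreducibility is proved in \cite{NPS} by passing to the
Pontryagin dual, splitting off a sublattice and returning to its
annihilator.
Here $M$ is viewed as a quotient of the $p$-adic space itself, and
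an invariant subspace is simply mapped into~$M$.
\item
For Theorem~\ref{thm:finitestabs}, one extremal choice yields a
simple direct factor of $M$ at once.
The proof in \cite{NPS} needs Fitting's Theorem and the structure
of finitely generated abelian groups to exclude an abelian case.
The proof for primitive groups in \cite[Theorem~2.3]{Smith} needs
a maximal normal subgroup of $M$ and Scott's Lemma on subdirect
products.
None of these is used below.
\end{itemize}

\medskip
{\sc Remark 2}.\quad
Several ingredients are borrowed.
The way $M$ is chosen comes from the proof in \cite{NPS} that $G$
satisfies \minN, and the idea of minimising the centraliser of a
finite normal subgroup, used in \S\ref{s:3}, is also from that
paper.
The proof of Theorem~\ref{thm:maxfin} is, here as there, the
classical centraliser argument (compare \cite[\S\S4.2, 4.3]{DM});
it has only been arranged more compactly.
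The use of extremal sets of conjugating elements in \S\ref{s:2} is
in the spirit of Wilson's proof that \minN\ passes to subgroups of
finite index (\cite{Wilson}; see also \cite[3.1.8]{Robinson}),
although his theorem is not invoked.
Deducing divisibility from the absence of proper subgroups of
finite index is a familiar step in the theory of \v{C}ernikov
groups, and the connection between those groups and $p$-adic
representations was developed, through duality, by
Hartley~\cite{Hartley}.

\medskip
{\sc Remark 3}.\quad
As in \cite{NPS}, Theorems~\ref{thm:maxfin}
and~\ref{thm:finitestabs} are proved without the Axiom of Choice
(AC).
Its two uses in the proof of Theorem~\ref{thm:divisible} are
marked.

\medskip
The case where $K$ is finite occupies \S\ref{s:2}.
The other case is treated in \S\ref{s:3}, apart from
irreducibility, which is left to \S\ref{s:4}.

\section{Proofs of Theorems~\ref{thm:maxfin}
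and~\ref{thm:finitestabs}}\label{s:2}

Let $K$ be finite.
It is semi-regular by Observation~\ref{obs:M}(c), so
$HK/K \cong H$, and $HK$ is the stabiliser of the orbit
$\alpha^K \in \bar\Omega$.
The kernel of $G$ on $\bar\Omega$ contains $K$ and is intransitive
on $\Omega$, so it is finite and equals $K$.
Any larger normal subgroup is infinite and transitive.
Thus $G/K$, acting on $\bar\Omega$, is normally infinite and
satisfies the standing assumptions.

Now let $K = \{1\}$.
Then $M$ is a minimal normal subgroup of $G$, and any other one
meets $M$ trivially and so lies in $C$.
Hence $G$ is monolithic if $C = \{1\}$.
Suppose that $C \neq \{1\}$.
Every non-trivial normal subgroup of $G$ inside $C$ is transitive,
and so equals the semi-regular group $C$.
Therefore $C$ is a regular minimal normal subgroup, and $G$ has no
minimal normal subgroups besides $M$ and $C$.
Also $M$ is regular, because it centralises $C$.
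If $C = M$ then $G$ is affine.

If $C \neq M$, put $M_1 := M$ and $M_2 := C$, so that
$M_1M_2 = M_1 \times M_2$.
In this group the stabiliser $M_0$ is a complement to each of the
regular subgroups $M_1$, $M_2$.
So the projections $M_0 \to M_i$ are isomorphisms, and they
commute with the action of $H$.
Since $G = HC$, an $H$-invariant subgroup of $M$ is normal in $G$,
and so is $\{1\}$ or $M$.
It follows that $M_0$ is a minimal normal subgroup of $H$.
Thus $G$ is bilithic, and Theorem~\ref{thm:maxfin} is proved.
\qed

\bigskip
For Theorem~\ref{thm:finitestabs}, let $K = \{1\}$ and let $H$ be
finite.
For $T \Normal M$ and $X \subseteq H$ write
$T^X := \langle T^x \mid x \in X \rangle$, a normal subgroup of
$M$.
If $T \neq \{1\}$ then $T^H = M$, because $T^H$ is normal in
$HM = G$.

Among all pairs $(T,X)$ with
$$
 \{1\} \neq T \Normal M, \qquad X \subseteq H, \qquad T^X \neq M,
$$
of which $(M,\emptyset)$ is one, choose a pair with $|X|$ greatest,
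and put $P := T^X$.
There exists $y \in H \setminus X$, and on replacing $(T,X)$ by
$(T^y, y^{-1}X)$ we may assume that $1 \notin X$.
Maximality then gives $S^{X \cup \{1\}} = M$ for every non-trivial
$S \Normal M$.
In particular,
$$
 SP = M \quad \text{whenever } \{1\} \neq S \Normal M
 \text{ and } S \leq T. \eqno(*)
$$
Thus $TP = M$.
Also $T \cap P = \{1\}$, for otherwise $(*)$ with $S = T \cap P$
would give $P = M$.
So $M = T \times P$.
Any non-trivial normal subgroup $S$ of $T$ is therefore normal in
$M$, and $(*)$ gives $S \times P = T \times P$, whence $S = T$.
That is, $T$ is simple.

The infinite group $M = T^H$ is the product of the finitely many
distinct $H$-conjugates $T_1, \ldots, T_q$ of $T$.
So $T$ is infinite and, being simple, has trivial centre.
Distinct simple normal subgroups commute, so
$T_i \cap \prod_{j \neq i} T_j \leq Z(T_i) = \{1\}$ and the product
is direct.
Finally, $G$ is not affine because $M$ is non-abelian, and not
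bilithic because the finite group $H$ contains no copy of $M$.
This proves Theorem~\ref{thm:finitestabs}.
\qed

\section{Proof of Theorem~\ref{thm:divisible}}\label{s:3}

Let $K$ be infinite.
Then it is transitive, so $C_H(K) = \{1\}$.
Using \minN\ in $H$, choose a finite $F \Normal G$ with $C_H(F)$
minimal.
For every finite $N \Normal G$ we have
$C_H(F) = C_H(FN) \leq C_H(N)$, so $C_H(F) = C_H(K) = \{1\}$.
Thus $H$ embeds in $\Aut F$ and is finite.

Every infinite normal subgroup of $G$, being transitive, now has
index at most $|H|$, and so contains $M$ by
Observation~\ref{obs:M}(b).
Hence $M$ is the only minimal infinite normal subgroup, and
$$
 M \leq K \leq C.
$$
These inclusions show that $M$ is periodic and abelian.
Since $C$ is semi-regular, $M$ is regular, and $H \cap C = \{1\}$,
so that $H$ acts faithfully on $M$.

Write $M$ additively.
As $|G:M|$ is finite, Observation~\ref{obs:M}(b) also shows that
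{\it $M$ has no proper subgroup of finite index}.
For a prime $\ell$, every non-zero vector space over $\Field_\ell$
has a subspace of index $\ell$ (AC), so $M/\ell M = \{0\}$.
Therefore $M$ is divisible.

Choose a prime $p$ for which $M[p] := \{x \in M \mid px = 0\}$ is
non-zero.
By divisibility $M$ has elements of order $p^n$ for every $n$.
So its $p$-component is infinite, and equals $M$ by
Observation~\ref{obs:M}(a).
On the other hand $M[p] \neq M$, so by the same observation $M[p]$
is finite, which says that $M$ has finite rank.

All that remains of Theorem~\ref{thm:divisible} is irreducibility,
and that is Theorem~\ref{thm:irreducible}.

\section{Some $p$-adic linear algebra}\label{s:4}

Keep the assumptions of \S\ref{s:3}, and let $\Ints_p$ and
$\Rats_p$ denote the $p$-adic integers and the $p$-adic numbers.
The definition of $p$-adic irreducibility in \cite{NPS} rests on
two standard facts.
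First, a divisible abelian $p$-group of finite rank $r$ is a direct
sum of $r$ copies of $C_{p^\infty} \cong \Rats_p/\Ints_p$
(\cite[Theorem~23.1]{Fuchs}; AC).
Secondly, the endomorphism ring of $\Rats_p/\Ints_p$ is $\Ints_p$,
acting by multiplication \cite[\S43]{Fuchs}.
So we may identify
$$
 M = W/L, \qquad \text{where } W := \Rats_p^{\,r}
 \text{ and } L := \Ints_p^{\,r},
$$
and then $H \leq \Aut M = \GL(r,\Ints_p)$, the action of a matrix
on $M$ being induced by its action on $W$.
The action of $H$ on $M$ is called {\it $p$-adic irreducible\/} if
$H$ is irreducible as a subgroup of $\GL(r,\Rats_p)$.

\begin{thm}\label{thm:irreducible}
The only non-zero $H$-invariant subspace of $W$ is $W$ itself.
\end{thm}

\begin{proof}
Let $U$ be such a subspace, and take $u \in U$ with one coordinate
equal to~$1$.
The vectors $p^{-n}u$ for $n \geq 0$ are distinct modulo $L$, so
$(U + L)/L$ is an infinite $H$-invariant subgroup of $M$.
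By Observation~\ref{obs:M}(a), $U + L = W$.
If a linear form $f$ on $W$ vanishes on $U$, then $f(W) = f(L)$ is
a bounded subset of $\Rats_p$, and so $f = 0$.
Hence $U = W$.
\end{proof}

\end{document}
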